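\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{tikz}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thma}{Theorem A}
\newtheorem{proposition}{Proposition}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hc}{\widehat{\mathbb{C}}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\s}{\mathcal{S}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sing}{sing}

\begin{document}

\title{Hausdorff dimension of escaping sets of Speiser functions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aspenberg and Cui proved that every number in $[0,2]$ is the Hausdorff dimension of the escaping set of a meromorphic function with four singular values. Bergweiler and Cui later reduced four to three. We give a short, self-contained proof of both results. The examples come from composing a Weierstra{\ss} function with the Riemann map onto a staircase, and the estimates use only the Schwarz lemma and Koebe's theorems.
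\end{abstract}

\section{Introduction and main results}

Let $f\colon\C\to\hc$ be a transcendental meromorphic function. Its \emph{escaping set} $\I(f)$ consists of the points whose iterates are all finite and converge to $\infty$. Its \emph{singular values} are its critical and asymptotic values in $\hc$, and they form the set $\sing(f)$. If this set is finite, $f$ is called a \emph{Speiser function}. If it has exactly $q$ elements, we write $f\in\s_q$.

We are concerned with the possible values of the Hausdorff dimension $\dim\I(f)$. Bergweiler and Kotus \cite{BK12} found that these fill $[0,2]$ when the finite singular values are only required to form a bounded set. Aspenberg and Cui \cite{AC21} obtained the same range for Speiser functions. Two singular values leave much less freedom, by results of McMullen \cite{McM87} and of Galazka and Kotus \cite{GK18}.

\begin{thma}
If $f\in\s_2$, then $\dim\I(f)$ equals $1/2$ or $2$.
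\end{thma}

Our aim is a simple proof of the following theorem. The case $q=4$ is the main result of Aspenberg and Cui in \cite{AC20}. The case $q=3$ is due to Bergweiler and Cui \cite[Corollary 1.3]{BC22}.

\begin{theorem}\label{main}
For $q=4$, and also for $q=3$,
$$\left\{\dim\I(f):\,f\in\s_q\right\}=[0,2].$$
\end{theorem}

Our examples also give the second theorem of \cite{AC20}. Call $f$ and $g$ \emph{quasiconformally equivalent} if $\varphi\circ f=g\circ\omega$ for some quasiconformal homeomorphisms $\varphi,\omega$ of $\C$.

\begin{theorem}\label{equiv}
The class $\s_4$ contains two quasiconformally equivalent functions whose escaping sets have different Hausdorff dimensions.
\end{theorem}

The proof in \cite{AC20} is by quasiconformal surgery along a logarithmic spiral. The simplest earlier proof that we know, and the closest to ours, is that of \cite{BC22}. There an elliptic function is composed with $\arcsin$ and with an entire function built from a comb domain. The growth of the composition is found from Warschawski's theorem on angular derivatives, the Phragm\'en--Lindel\"of principle and results on the Nevanlinna characteristic of composite functions. The upper bound for the dimension is then quoted from \cite{BK12}. The lower bound comes from a formula of Mayer and Urba\'nski \cite{MU21}, which in turn depends on Bowen's formula for non-autonomous iterated function systems \cite{RU16}.

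We need none of these results. We apply $\wp$ directly to the Riemann map onto a staircase, so that the poles of our function correspond exactly to the points of four lattice cosets in the staircase. The staircase lies between two translates of a sector. A single inequality from the Schwarz lemma then gives the size of \emph{every} pole and residue, which settles the upper and lower bounds together. No order of growth has to be computed. Finally, $\infty$ is not a singular value of our functions, and in this case the Mayer--Urba\'nski formula has a one-page proof, which we include. (The papers \cite{BC22,MU21} also treat multiple poles, which we do not.)

Several ingredients are borrowed. Reflecting a function composed with a Riemann map is the idea of the MacLane--Vinberg method; see \cite{Mac47} and \cite[Section 2.3]{BC22}. He and Zhang recently used it with the modular function; see \cite{HZ26} and \cite[Section 4]{EKS26}. The choice of a domain close to a sector, the substitutions $z^n$ and $e^z$, and the use of $\wp^2$ for $q=3$ all appear in \cite{BC22}. Our example of dimension zero is a variant of a classical function, used for the same purpose in \cite{AC21,AC20,BC22}.

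\medskip
\noindent\emph{Structure of the article.} Section \ref{prelim} lists the classical facts that we use. In Section \ref{construction} we build the examples and find the exponent of convergence of a series attached to them. In Section \ref{dimension} we identify this exponent with the dimension and deduce both theorems.

\section{Singular values and univalent maps}\label{prelim}

We write $D(a,r)$ for an open disk and $H$ for the half-plane $\re z>0$. The notation $A\asymp B$ means that $A/B$ lies between two positive constants.

\medskip
\noindent\emph{Singular values.} Let $G$ be transcendental and meromorphic. If an open disk $\Delta$ contains no singular value, then $G$ maps each component of $G^{-1}(\Delta)$ conformally onto $\Delta$; see \cite[Chapter XI]{Nev70}. By Picard's theorem there are infinitely many components.

If $g$ and $h$ are non-constant and meromorphic, with $g$ rational or $h$ entire, then
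\begin{equation}\label{comp}
\sing(g\circ h)\subset\sing(g)\cup g(\sing(h)),
\end{equation}
where $g(\infty)$ is omitted if it is undefined. For critical values this is the chain rule. If $g\circ h\to a$ along a curve tending to $\infty$, the cluster set of $h$ along the curve is a connected subset of the countable set $g^{-1}(a)\cup\{\infty\}$. Thus $h$ has a limit $b$ along the curve. Either $a=g(b)$, or $b=\infty$ and $a$ is an asymptotic value of $g$.

For a Speiser function $G$ and $v\in\C\setminus\sing(G)$, put
\begin{equation}\label{series}
\delta(G,v)=\inf\Bigg\{t>0:\ \sum_{G(a)=v,\ a\neq0}\left|a^2G'(a)\right|^{-t}<\infty\Bigg\}.
\end{equation}
This is the series introduced in \cite{BK12}, written for the function $1/(G-v)$.

\medskip
\noindent\emph{Koebe's theorems.} We use these in the following forms; see \cite[Section 1.3]{Pom92}. If $h\colon D(a,2r)\to\C$ is univalent, its image contains $D(h(a),r|h'(a)|/2)$, and
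\begin{equation}\label{koebe}
K^{-1}|h'(a)|\,|z-z'|\leq|h(z)-h(z')|\leq K|h'(a)|\,|z-z'|\quad\text{for } z,z'\in\overline{D}(a,r),
\end{equation}
where $K\geq1$ is an absolute constant. If $u$ maps a plane domain $U$ conformally onto $H$, then, with absolute constants,
\begin{equation}\label{quarter}
\re u(w)\asymp|u'(w)|\dist(w,\partial U)\quad\text{for } w\in U.
\end{equation}

\section{The construction}\label{construction}

Fix $s>0$; only $s=1$ is needed for Theorem \ref{main}. Let $\wp$ be the Weierstra{\ss} function with periods $2$ and $2is$. It is even and commutes with complex conjugation, so it is real or infinite on the grid
$$\Gamma=\{x+iy:\ x\in\Z\ \text{ or }\ y\in s\Z\}.$$
Its critical points are the vertices $\Z+is\Z$ of the grid. It has no asymptotic values, and its critical values form the four-point set
$$V=\{\wp(1),\,\wp(1+is),\,\wp(is),\,\infty\}\subset\R\cup\{\infty\}.$$

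For $\lambda\geq0$ consider the staircase
$$\Omega=\left\{x+iy:\ x>0,\ \ |y|<s\left(2+\big\lfloor\lambda\lceil x\rceil\big\rfloor\right)\right\};$$
see Figure \ref{stairs}. Its boundary lies in $\Gamma$ and, together with $\infty$, forms a Jordan curve. Let $\psi\colon\Omega\to H$ be the conformal map with $\psi(1)=1$ and $\psi'(1)>0$. By uniqueness it commutes with conjugation, so it maps $(0,\infty)$ increasingly onto itself. By Carath\'eodory's theorem it extends to a homeomorphism between the closures in $\hc$. The extension fixes $0$ and $\infty$.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.36]
\fill[gray!20] (9,6)--(7,6)--(7,5)--(5,5)--(5,4)--(3,4)--(3,3)--(1,3)--(1,2)--(0,2)--(0,-2)--(1,-2)--(1,-3)--(3,-3)--(3,-4)--(5,-4)--(5,-5)--(7,-5)--(7,-6)--(9,-6)--cycle;
\draw[gray!45,very thin] (-6,-7) grid (9,7);
\draw[very thick] (9,6)--(7,6)--(7,5)--(5,5)--(5,4)--(3,4)--(3,3)--(1,3)--(1,2)--(0,2)--(0,-2)--(1,-2)--(1,-3)--(3,-3)--(3,-4)--(5,-4)--(5,-5)--(7,-5)--(7,-6)--(9,-6);
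\draw[dashed] (9,4.5)--(0,0)--(9,-4.5);
\draw[dashed] (9,7)--(-5,0)--(9,-7);
\node[left] at (0,0) {$0$};
\node[left] at (-5,0) {$-c$};
\end{tikzpicture}
\caption{The staircase $\Omega$ for $s=1$ and $\lambda=1/2$, with the two sectors in \eqref{sandwich}.}
\label{stairs}
\end{figure}

The function $\wp\circ\psi^{-1}$ is meromorphic in $H$ and continuous on $\overline H$, and it maps the imaginary axis into $\R\cup\{\infty\}$. By the reflection principle, the formulas
\begin{equation}\label{defF}
F(z)=\wp\left(\psi^{-1}(z)\right),\qquad F(-\bar z)=\overline{F(z)}\qquad(\re z\geq0)
\end{equation}
define a meromorphic function $F$ in $\C$, with $F(0)=\infty$. It is transcendental, since $\psi(2),\psi(4),\dots$ are poles.

\begin{proposition}\label{singF}
The set of critical values of $F$ is $V$, and $F$ has no asymptotic values.
\end{proposition}

\begin{proof}
The points $1$, $2$, $1+is$ and $2+is$ lie in $\Omega$, so every point of $V$ is a critical value. Suppose that $w\in\overline\Omega$ is not a vertex of the grid. Then $\psi$ is univalent near $w$; if $w\in\partial\Omega$, we first extend it by reflection in the edge containing $w$. As $F\circ\psi=\wp$ near $w$, the point $\psi(w)$ is not critical for $F$. By symmetry, $F$ has no critical value outside $V$.

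Suppose that $F\to a$ along a curve $\gamma$ tending to $\infty$. Fold $\gamma$ into $\overline H$ by putting $\gamma^*=|\re\gamma|+i\im\gamma$. The cluster set of $F$ along $\gamma^*$ is connected and lies in $\{a,\bar a\}$, so it is a single point. Hence $\wp$ has a limit along the curve $\psi^{-1}\circ\gamma^*$, which tends to $\infty$. This is impossible.
\end{proof}

\noindent\emph{Size of the conformal map.} Let $\lambda>0$, and put
$$\theta=\arctan(s\lambda),\qquad\beta=\frac{\pi}{2\theta},\qquad\Sigma=\{w\neq0:\,|\arg w|<\theta\},\qquad c=1+\frac2\lambda.$$
Since $\lambda x\leq2+\lfloor\lambda\lceil x\rceil\rfloor\leq\lambda(x+c)$, we have
\begin{equation}\label{sandwich}
\Sigma\subset\Omega\subset\Sigma-c.
\end{equation}

\begin{proposition}\label{size}
Let $\lambda>0$ and $\varepsilon>0$. For $w\in\Omega$ with $\dist(w,\partial\Omega)\geq\varepsilon$ we have
\begin{equation}\label{est}
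|\psi'(w)|\asymp|w|^{\beta-1}\qquad\text{and}\qquad|\psi(w)+1|\asymp|w|^{\beta},
\end{equation}
with constants depending only on $s$, $\lambda$ and $\varepsilon$.
\end{proposition}

\begin{proof}
First let $w\in\Sigma+1$, and let $x\geq1$ be real. The functions $z^\beta$, $\psi(z)$ and $(z+c)^\beta$ map the three domains in \eqref{sandwich} conformally onto $H$. If $u$ is any of them, then $T=(u-u(x))/(u+u(x))$ maps the corresponding domain onto the unit disk, with $T(x)=0$. By the Schwarz lemma,
$$1-|T(w)|^2=\frac{4\,u(x)\re u(w)}{|u(w)+u(x)|^2}$$
increases with the domain. So its value for $\Omega$ lies between its values for the two sectors.

The distances from $w$ to the three boundaries are at least $\sin\theta$ and differ by at most $c\sin\theta$, so they are comparable. By \eqref{quarter} we may therefore replace $\re u(w)$ by $|u'(w)|$ in this comparison, at the cost of constant factors. The two sectors then give comparable bounds, because $|w+c|\asymp|w|$, $x+c\asymp x$, and $|z+y|\asymp|z|+y$ for $z\in H$ and $y>0$. Thus, uniformly in $w$ and $x$,
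\begin{equation}\label{key}
\frac{\psi(x)\,|\psi'(w)|}{|\psi(w)+\psi(x)|^2}\asymp\frac{x^\beta\,|w|^{\beta-1}}{\left(|w|^\beta+x^\beta\right)^2}.
\end{equation}

We use \eqref{key} three times. Taking $w=2$ gives $\psi(x)\asymp x^\beta$, since $\psi(x)\geq1$. Multiplying \eqref{key} by this relation and letting $x\to\infty$ gives the first estimate in \eqref{est}. Taking $x=1$ then gives the second.

Now let $w$ be any point with $D(w,\varepsilon)\subset\Omega$, and put $w'=w+c+1$. Then $w'\in\Sigma+1$ and $|w'|\asymp|w|$. Translations to the right map $\Omega$ into itself, so $\Omega$ contains the $\varepsilon$-neighbourhood of the segment $[w,w']$. A bounded number of applications of \eqref{koebe} along this segment gives $|h'(w)|\asymp|h'(w')|$ for every univalent $h\colon\Omega\to\C$. Taking $h=\psi$ and $h=1/(\psi+1)$ transfers \eqref{est} from $w'$ to $w$.
\end{proof}

\noindent\emph{The exponent of convergence.} We can now prescribe the number \eqref{series}.

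\begin{proposition}\label{exponent}
For every $d\in[0,2]$ there is a transcendental meromorphic function $G$ such that $\sing(G)=V$, every point of $V$ is a critical value of $G$, and $\delta(G,v)=d$ for all $v\in\C\setminus\R$.
\end{proposition}

\begin{proof}
For $d<2$ we take $G(z)=F(z^n)$, with $\lambda$ and the integer $n\geq1$ to be chosen. The claims on singular values follow from Proposition \ref{singF}, \eqref{comp} and $F(0)\in V$.

Let $v\in\C\setminus\R$. The set $\wp^{-1}(\{v,\bar v\})$ consists of four cosets of the period lattice and does not meet $\Gamma$. Hence it has positive distance from $\partial\Omega$, and $|\wp'|\asymp1$ on it. Let $W$ be its intersection with $\Omega$. By \eqref{defF}, the solutions of $F(z)=v$ correspond bijectively to the points $w\in W$: we have $z=\psi(w)$ if $\wp(w)=v$, and $z=-\overline{\psi(w)}$ if $\wp(w)=\bar v$. The solutions of $G(a)=v$ are the $n$-th roots of these points $z$, and
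\begin{equation}\label{term}
\left|a^2G'(a)\right|=n|z|^{1+1/n}|F'(z)|\asymp\frac{|\psi(w)|^{1+1/n}}{|\psi'(w)|}.
\end{equation}

\smallskip
\noindent\emph{The case $0<d<2$.} Let $\lambda>0$. By Proposition \ref{size}, the right side of \eqref{term} is comparable to $|w|^{1+\beta/n}$ for large $w\in W$. Since $\Omega$ contains a sector, $\sum_{w\in W}|w|^{-p}$ converges exactly when $p>2$. Therefore
\begin{equation}\label{value}
\delta(G,v)=\frac{2n}{n+\beta}.
\end{equation}
As $\lambda$ runs through $(0,\infty)$, the number $\beta$ runs through $(1,\infty)$. Choose $n$ with $n(2-d)/d>1$, and then $\lambda$ with $\beta=n(2-d)/d$.

\smallskip
\noindent\emph{The case $d=0$.} Take $\lambda=0$ and $n=1$. Now $\Omega$ is a half-strip, and $\psi(w)=\sinh(\kappa w)/\sinh\kappa$ with $\kappa=\pi/(4s)$. The right side of \eqref{term} is comparable to $e^{\kappa\re w}$ for large $w\in W$. So the series converges for all $t>0$.

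\smallskip
\noindent\emph{The case $d=2$.} Here we take $G(z)=\wp(e^z)$ instead. Every point of $V$ is a critical value. By \eqref{comp} and $\wp(0)\in V$, there are no other singular values. If $\wp(w)=v$, the principal logarithm $a=\log w$ solves $G(a)=v$, and $|a^2G'(a)|\asymp|w|\log^2|w|$ for large $w$. So the series diverges for $t<2$, and $\delta(G,v)\geq2$. Equality holds because $\delta(G,v)$ is the dimension of a plane set, by Proposition \ref{formula} below, whose proof does not use this section.
\end{proof}

\section{Estimate of the dimension}\label{dimension}

The next proposition is a special case of the theorem of Mayer and Urba\'nski \cite{MU21}. The upper bound is the covering argument of \cite{BK12}. For the lower bound we follow \cite{MU21} in using finite families of inverse branches that change with time, but a standard mass distribution replaces Bowen's formula.

\begin{proposition}\label{formula}
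Let $G$ be a transcendental Speiser function, let $v\in\C\setminus\sing(G)$, and put $f=1/(G-v)$. Then $\dim\I(f)=\delta(G,v)$.
\end{proposition}

\begin{proof}
The map $z\mapsto1/z$ conjugates $f$ to $g(z)=G(1/z)-v$, which is meromorphic in $\hc\setminus\{0\}$. It carries $\I(f)$ onto the set $X$ of points whose $g$-orbits avoid $0$ and converge to $0$. We compute $\dim X$.

Choose $r>0$ such that $D(v,2r)$ contains no singular value of $G$, and put $B=\overline D(0,r)$. Let $a_1,a_2,\dots$ be the solutions of $G(a)=v$, so that $a_j\to\infty$. The inverse branches of $g$ on $D(0,2r)$ are univalent maps $h_j$ with $h_j(0)=1/a_j$. Their images are disjoint and omit $0$. At most one of the images contains $\infty$. For all other $j$ we have
$$r_j:=|h_j'(0)|=\left|a_j^2G'(a_j)\right|^{-1},$$
and the one-quarter theorem gives $rr_j/2\leq1/|a_j|$. Thus $r_j\to0$, and by \eqref{koebe} the sets $h_j(B)$ shrink to $0$. Fix $N_0$ such that $h_j$ is holomorphic, $h_j(B)\subset B$ and $Kr_j\leq1/2$ for all $j\geq N_0$.

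For indices $j_1,j_2,\ldots\geq N_0$, put
$$B_{j_1\dots j_m}=h_{j_1}\circ\dots\circ h_{j_m}(B).$$
These compact sets decrease with $m$ and have diameter at most $2^{1-m}r$. So they meet in a single point $z$, which we say has \emph{address} $(j_m)$. Different addresses give different points. Since $g^{m-1}(z)\in h_{j_m}(B)$, we have $z\in X$ whenever $j_m\to\infty$. In particular, $X$ is not empty.

\smallskip
\noindent\emph{Upper bound.} Suppose that $t>0$ and $\sum_{j\geq N_0}r_j^t<\infty$. Choose $N\geq N_0$ with $\sum_{j\geq N}(Kr_j)^t\leq1/2$. Let $X_N$ be the set of points whose whole orbit lies in $\bigcup_{j\geq N}h_j(B)$. For each $m$ it is covered by the sets $B_{j_1\dots j_m}$ with all indices at least $N$, and \eqref{koebe} gives
$$\sum_{j_1,\dots,j_m\geq N}\left(\diam B_{j_1\dots j_m}\right)^t\leq(2r)^t\Bigg(\sum_{j\geq N}(Kr_j)^t\Bigg)^m\leq(2r)^t\,2^{-m}.$$
Hence $\dim X_N\leq t$. The finitely many compact sets $h_j(B)$ with $j<N$ omit $0$, so every point of $X$ has an iterate in $X_N$. Each iterate of $g$ is locally conformal outside a countable set, so taking preimages does not raise the dimension. Thus $\dim X\leq t$.

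\smallskip
\noindent\emph{Lower bound.} Suppose that $t>0$ and $\sum_{j\geq N_0}r_j^t=\infty$. Split the integers $j\geq N_0$ into consecutive finite blocks $J_1,J_2,\dots$ with
\begin{equation}\label{blocks}
\sum_{j\in J_k}(r_j/K)^t\geq2.
\end{equation}
Let $\varepsilon_k>0$ be the least distance between two of the sets $h_j(B)$, $j\in J_k$. We move through the blocks slowly: let $k(m)$ be the largest $k\leq m$ with $\varepsilon_k^t\geq2^{-m}\varepsilon_1^t$. Then $k(m)\to\infty$. So the compact set $Y$ of points with an address in $\prod_{m\geq1}J_{k(m)}$ lies in $X$.

Choose the indices $j_m\in J_{k(m)}$ independently, with probabilities proportional to $r_{j_m}^t$. This defines a probability measure $\mu$ on $Y$. By \eqref{blocks}, at each step an index $j$ has probability at most $\frac12(r_j/K)^t\leq\frac12$. In particular, $\mu$ has no atoms.

Let $E\subset Y$ be a closed set with at least two points. Let $j_1,\dots,j_m$, where $m\geq0$, be the longest initial string common to their addresses. Two of the addresses differ in place $m+1$, so \eqref{koebe} gives
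$$\diam E\geq\varepsilon_{k(m+1)}\prod_{l=1}^m\frac{r_{j_l}}{K}.$$
Consequently
$$\mu(E)\leq2^{-m}\prod_{l=1}^m\left(\frac{r_{j_l}}{K}\right)^t\leq\frac{2^{-m}}{\varepsilon_{k(m+1)}^t}(\diam E)^t\leq\frac{2}{\varepsilon_1^t}(\diam E)^t.$$
Every countable cover of $Y$ by closed subsets $E_l$ therefore satisfies $\sum_l(\diam E_l)^t\geq\varepsilon_1^t/2$. Hence $\dim X\geq\dim Y\geq t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Every plane set has dimension in $[0,2]$. Conversely, let $d\in[0,2]$, take $s=1$, and let $G$ be given by Proposition \ref{exponent}. Then
$$f=\frac1{G-i}$$
belongs to $\s_4$, and $\dim\I(f)=\delta(G,i)=d$ by Proposition \ref{formula}.

For $q=3$, note that $\wp(iw)=-\wp(w)$ when $s=1$, so that $V=\{0,\pm\wp(1),\infty\}$. By \eqref{comp} and the chain rule, $\sing(G^2)=\{0,\wp(1)^2,\infty\}$. The solutions of $G^2=i$ are those of $G=\pm e^{i\pi/4}$, and $|(G^2)'|=2|G'|$ at these points. Hence $\delta(G^2,i)=d$. So $1/(G^2-i)$ belongs to $\s_3$ and has an escaping set of dimension $d$.
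\end{proof}

\begin{proof}[Proof of Theorem \ref{equiv}]
Take $\lambda=n=1$, and indicate the parameter $s$ by a subscript. The real-linear map $A(x+iy)=x+isy$ takes $\Omega_1$ onto $\Omega_s$, and the periods of $\wp_1$ onto those of $\wp_s$. Recall that $\wp(w)=\wp(w')$ exactly when $w'\equiv\pm w$ modulo the periods. So the equation $\chi\circ\wp_1=\wp_s\circ A$ defines a homeomorphism $\chi$ of $\hc$, which commutes with conjugation. It has the same dilatation as $A$ outside four points, and so it is quasiconformal.

Reflection in the imaginary axis extends $\psi_s\circ A\circ\psi_1^{-1}$ from $\overline H$ to a quasiconformal homeomorphism $\omega$ of $\C$. By \eqref{defF} we have $\chi\circ F_1=F_s\circ\omega$. The point $v=\chi(i)$ is finite and not real, since $\bar v=\chi(-i)\neq v$. Put
$$f=\frac1{F_1-i},\qquad g=\frac1{F_s-v},\qquad\varphi(z)=\frac1{\chi(i+1/z)-v}.$$
Then $f,g\in\s_4$, the map $\varphi$ is quasiconformal and fixes $\infty$, and $\varphi\circ f=g\circ\omega$. Choose $s=\sqrt3$, so that $\beta_1=2$ and $\beta_s=3/2$. By \eqref{value} and Proposition \ref{formula}, $\dim\I(f)=2/3$ and $\dim\I(g)=4/5$.
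\end{proof}

\end{document}
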